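\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\var}{{\rm var}}
\newcommand{\re}{{\rm e}}
\newcommand{\Bad}{{\rm Bad}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bQ}{\boldsymbol Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Local limit theorems for SIR epidemics on random graphs with given unbounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
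\maketitle

\begin{abstract}
We study the final size of an SIR epidemic with a general infectious period on a configuration model graph, or a uniform simple graph, with $n$ vertices and prescribed or i.i.d.\ degrees. Ball proved that the size of a major outbreak is asymptotically normal when the degrees are bounded. We show that, if the degrees have a bounded third moment and transmission is not certain, then the normal approximation has error $O(n^{-1})$ for every point probability and $O(n^{-1/2})$ in total variation. The latter order is optimal. For prescribed degrees we also remove every moment condition beyond convergence of the mean. On both graphs, the final size is then asymptotically normal if and only if the infectious period is constant or the largest squared degree is negligible relative to the sum of the squared degrees. For exponential and gamma infectious periods, among others, this criterion also characterises normal approximation in total variation.
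\end{abstract}

\section{Introduction}
In an SIR (susceptible $\to$ infective $\to$ recovered) epidemic on a graph, an infected individual transmits along each of its edges at rate $\lambda$ for a random time, distributed as $I$, and is immune thereafter. The final size $T$ counts the initial susceptibles who are ever infected. An observed final size enters a likelihood through a point probability $\P(T=k)$, which a central limit theorem does not estimate. Moreover, contact networks often have very unequal degrees. This paper approximates the point probabilities of $T$ and determines how unequal the degrees may be before normality is lost.

We use the configuration model, with degrees that are either prescribed (the MR model, after \citet{MR}) or i.i.d.\ (the NSW model, after \citet{NSW}). Conditioning on the absence of loops and repeated edges gives the uniform simple graph with the same degrees. When the second moment of the degrees diverges, the probability of this event tends to zero, so the simple graph needs a separate treatment.

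The closest earlier work is \citet{Ball}, who proves central limit theorems for $T$, with explicit variances, for arbitrary $I$ and bounded degrees. He conjectures that the bound on the degrees can be relaxed, and gives no rate of convergence or local theorem. For exponential $I$, see \citet{JLW} for laws of large numbers and \citet{BBLS} for functional central limit theorems. The giant component, which corresponds to $I=\infty$, is treated with unbounded degrees by \citet{BN}, \citet{BR} and \citet{Ja}. The method of \citet{Jb} transfers limit distributions to simple graphs when the second moment is bounded and the largest degree is $o(\sqrt n)$. Using simulations and a heuristic model, \citet{NH} find non-Gaussian limits on scale-free networks and identify the random infectious periods of the hubs as one cause.

We strengthen Ball's theorems in two directions. First, we prove a local limit theorem with the optimal total variation rate. To our knowledge this is new even for regular graphs. Secondly, for prescribed degrees we give a necessary and sufficient condition for asymptotic normality under only a first moment assumption, together with local versions. This includes uniform simple graphs with infinite degree variance.

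As in \citet{Ball}, the graph is revealed as the infection spreads. Lindeberg's replacement method then gives a sharp bound for smooth test functions. To pass to point probabilities, we exchange half-edges between individuals who would infect nobody. This adds a binomial variable to $T$ without affecting the rest of the epidemic. Deriving local theorems by smoothing is an established idea; see \citet{McD}, \citet{RR} and \citet{BoR}. No accuracy is lost here because $T$ minus its binomial part is covered by the same smooth bound. For simple graphs we use switchings, as in \citet{McKay} and \citet{GO}, and a recursive coupling in the spirit of \citet{GMP} and \citet{CG}.

Section~\ref{sec:model} contains the model and the theorems, and Section~\ref{sec:ill} gives examples concerning their sharpness. Two lemmas on random matchings are proved in Section~\ref{sec:match} and the theorems in Section~\ref{sec:proofs}. Section~\ref{sec:conc} describes what is left open. The variance is calculated in an appendix.

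\subsection{Notation}
Limits are as $n\to\infty$ and inequalities are asserted for large $n$. The positive constants $C,c$ do not depend on $n$ and may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-r})$ for every $r$, and an event holds w.o.p.\ if its complement has negligible probability. We put $\ell=\lceil(\log n)^2\rceil$, and $Z$ denotes an independent ${\rm N}(0,1)$ variable.

Let $\varphi_{m,v}$ be the ${\rm N}(m,v)$ density restricted to $\mathbb Z$. For a function $\phi$ on $\mathbb Z$, let
\[
\|\phi\|_1=\sum_k|\phi(k)|\qquad\mbox{and}\qquad\|\phi\|=\|\phi\|_1+\sqrt n\sup_k|\phi(k)|.
\]
Call $g:\mathbb R\to\mathbb R$ \emph{smooth} if $|g^{(r)}|\le n^{-r/2}$ for $0\le r\le4$. Differentiating the normal density shows that, for $v,v'\ge cn$ and any finite signed measure $\varsigma$,
\begin{gather}
\|\varphi_{m,v}\|\le C,\qquad
\|\varphi_{m,v}-\varphi_{m',v'}\|\le C\left(\frac{|m-m'|}{\sqrt n}+\frac{|v-v'|}{n}\right),\label{e:lip}\\
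\Big\|\int\varphi_{x,v}\,\varsigma({\rm d}x)\Big\|\le C\sup_{g\ {\rm smooth}}\Big|\int g\,{\rm d}\varsigma\Big|.\label{e:dual}
\end{gather}

\section{Model and main results}\label{sec:model}
\subsection{Random graph}
Individual $i$ $(1\le i\le n)$ owns $d_i$ half-edges. Write $N=\sum_id_i$ and $d_{\max}=\max_id_i$. Let $D$ have mass function $(p_d)$ and mean $\mu\in(0,\infty)$.

In the MR model the $d_i$ are deterministic, $N$ is even, the proportion of individuals of degree $d$ tends to $p_d$, and $N/n\to\mu$. The degrees are then uniformly integrable, so any $o(n)$ individuals have total degree $o(n)$. In the NSW model the $d_i$ are independent copies of $D$. If $N$ is odd we add a dummy of degree one, regarded as an initial infective who does not transmit. It changes the sums below by $O(1)$ and is suppressed in the notation.

Given the degrees, the \emph{multigraph} is formed from a uniform perfect matching $\omega$ of the half-edges. For the \emph{simple graph}, $\omega$ is uniform among matchings without loops or repeated edges. (If there is none, set $T=0$.) We write $\omega x$ for the partner of the half-edge $x$, and $d(x)$ for the degree of its owner.

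\subsection{SIR epidemic}
The set $\cI$ of initial infectives is deterministic and has total degree $N_\cI$. In the NSW model this is equivalent to choosing them uniformly at random. Let $\chi_i=1_{\{i\notin\cI\}}$. The infectious periods $I_i$ are independent copies of $I\in[0,\infty]$. Put
\[
Q=\re^{-\lambda I},\qquad q=\E[Q],\qquad p=1-q,\qquad\gamma=\var(Q),
\]
so $\gamma=0$ exactly when $I$ is constant. Let
\[
f_n(s)=\frac1n\sum_i\chi_i\E[s^{d_i}],\qquad\mu_n=\frac1n\E[N],\qquad\mu^{(2)}_n=\frac1n\sum_i\E[d_i(d_i-1)].
\]
We assume that each coefficient of $f_n$ converges, and call the limit function $f$. We also assume that $p>0$, that $f'(1)>0$, and that $f'(0)>0$ if $p=1$. Finally, we assume one of the following.
\begin{enumerate}
\item[(i)] $f'(1)<\mu$, so initial infectives own a positive fraction of the half-edges.
\item[(ii)] $f'(1)=\mu$, $R_0=pf''(1)/\mu\in(1,\infty]$ and $\cI\ne\emptyset$. In the MR model, there are initial infectives of positive degree and their average degree is bounded.
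\end{enumerate}
Case (ii) allows both a fixed and a growing number of initial infectives. A \emph{major outbreak} is the event $G=\{T\ge\ell\}$, and $P_n(k)=\P(T=k\mid G)$.

\subsection{Main results}
For large $n$ the equation $\mu_n(s-q)=pf_n'(s)$ has a unique root $z_n\in(0,1)$; see Appendix~\ref{app:z}. Let
\[
\rho_n=f_n(1)-f_n(z_n)\qquad\mbox{and}\qquad h_n=\frac{f_n'(z_n)}{\mu_n-pf_n''(z_n)}.
\]
With the subscript $n$ omitted on the right, define
\begin{align}
\sigma_n^2={}&f(z)-f(z^2)+h\left[(z-q)\mu-2pzf'(z^2)\right]+\gamma h^2\left[\mu^{(2)}-f''(z)\right]\nonumber\\
&+h^2\left\{\left[pq+2(z-q)^2\right]\mu-p^2\left[f'(z^2)+z^2f''(z^2)\right]\right\}\label{e:sigma}\\
&+\frac1n\sum_i\var\left(\chi_i(z^{d_i}+hpd_iz^{d_i-1})-h(z-q)d_i\right).\nonumber
\end{align}
The last line vanishes in the MR model. These are the mean and variance parameters of \citet{Ball}, evaluated at finite $n$; his $h(z)$ is our $-h$.

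The first theorem gives the rate of convergence.

\begin{theorem}\label{thm:rate}
Suppose that $p<1$ and that either
\begin{enumerate}
\item[(a)] $\sum_i\E[d_i^3]=O(n)$, the graph being the MR or NSW multigraph or simple graph; or
\item[(b)] $\gamma=0$ and the graph is the MR multigraph, with no further condition on the degrees.
\end{enumerate}
Then
\[
\sup_k\left|P_n(k)-\varphi_{n\rho_n,n\sigma_n^2}(k)\right|\le\frac Cn\qquad\mbox{and}\qquad
\sum_k\left|P_n(k)-\varphi_{n\rho_n,n\sigma_n^2}(k)\right|\le\frac C{\sqrt n}.
\]
\end{theorem}

If no rate is required then two moments suffice.

\begin{theorem}\label{thm:local}
Suppose that $p<1$. In the NSW model let $\E[D^2]<\infty$, and in the MR model let $\sum_id_i^2=O(n)$ and $d_{\max}=o(\sqrt n)$. Then $\|P_n-\varphi_{n\rho_n,n\sigma_n^2}\|\to0$, for both the multigraph and the simple graph.
\end{theorem}

The last theorem has no additional moment condition.

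\begin{theorem}\label{thm:iff}
Consider the MR multigraph or simple graph. Then $n\sigma_n^2\asymp n+\gamma\sum_id_i^2$, and there are constants $m_n=n\rho_n+o(n)$, equal to $n\rho_n$ for the multigraph, such that the following hold.
\begin{enumerate}
\item[(a)] Given $G$, some affine normalisation of $T$ converges in distribution to ${\rm N}(0,1)$ if and only if
\begin{equation}\label{e:crit}
\gamma=0\qquad\mbox{or}\qquad d_{\max}^2\Big/\sum_id_i^2\to0.
\end{equation}
In that case $(T-m_n)/(\sqrt n\sigma_n)$ is such a normalisation.
\item[(b)] If \eqref{e:crit} holds, $p<1$ and $\sigma_n$ is bounded, then $\|P_n-\varphi_{m_n,n\sigma_n^2}\|\to0$.
\item[(c)] If \eqref{e:crit} holds and the law of $I$ dominates a positive multiple of Lebesgue measure on some interval, then $\|P_n-\varphi_{m_n,n\sigma_n^2}\|_1\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In case (i) the conditioning on $G$ may be dropped. For convergence in distribution or in $\|\cdot\|_1$ it may also be dropped whenever the number of initial infectives of positive degree tends to infinity, and $\ell$ may be replaced in $G$ by Ball's threshold $\log n$. See Lemma~\ref{l:early}(a).
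\end{remark}

\begin{remark}
When $p=1$, the proof of Theorem~\ref{thm:local}, with Proposition~\ref{p:smooth} in place of Proposition~\ref{p:local}, still gives convergence in distribution. Under Ball's assumptions $\rho_n$ is within $o(n^{-1/2})$ of its limit. His three epidemic theorems therefore follow, apart from the degenerate case $f'(1)=0$.
\end{remark}

\section{Illustrations}\label{sec:ill}
We first show that the total variation rate cannot be improved, whatever mean and variance are used. Let $n=2a$, let all degrees be $1$, let $|\cI|=a$ and let $0<p<1$. If $M$ edges leave $\cI$, then $T\sim{\rm Bin}(M,p)$. Counting matchings gives $\P(M=a-2j)\propto1/((a-2j)!\,4^jj!^2)$, so $\E[x^M]\propto\int_0^\pi(x+\cos u)^a\,{\rm d}u$. By Laplace's method, uniformly for small $\theta$,
\[
\E[\re^{{\rm i}\theta T}]=\left(1-\tfrac p2+\tfrac p2\re^{{\rm i}\theta}\right)^{a+1/2}\left(1+O(n^{-1})\right).
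\]
As $p/2\ne1/2$, the argument of this at $\theta=2/\sqrt n$ differs from twice its argument at $\theta=1/\sqrt n$ by an amount of exact order $n^{-1/2}$. For $\varphi_{m,v}$ with $v\asymp n$, the corresponding difference is exponentially small, by Poisson summation. Other orders of $v$ give no approximation at all. Hence $\inf_{m,v}\|P_n-\varphi_{m,v}\|_1\ge cn^{-1/2}$.

Next, the local theorems can fail when $p=1$. If all degrees are odd and $|\cI|=1$, then $T+1$ is the order of a component and is therefore even.

Finally, some condition on $I$ is needed in Theorem~\ref{thm:iff}(c). Let $I$ be $0$ or $\infty$ with equal probabilities. Take a multigraph in which $\lfloor n^{0.1}\rfloor$ susceptibles have degree $\lfloor n^{0.8}\rfloor$ and all other degrees are bounded. Then \eqref{e:crit} holds and $\sqrt n\sigma_n\asymp n^{0.85}$. Given how many of these susceptibles have $I_i=\infty$, Proposition~\ref{p:local} and \eqref{e:lin} show that a major outbreak has size within $O_p(\sqrt n)$ of a constant. Thus $P_n$ is concentrated on about $n^{0.6}$ integers, and is far from every normal law in total variation.

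\section{Random matchings}\label{sec:match}
In this section the degrees are deterministic. Let $J$ be the largest total degree of a set of at most $2d_{\max}+\ell$ individuals. Let $U$ be a set of half-edges of even size, and let $\cN$ be a graph on the individuals with degrees less than $d_{\max}+\ell$. A perfect matching of $U$ is \emph{admissible} if it has no loop, no repeated edge and no edge of $\cN$. Write $\cU(U,\cN)$ for the uniform law on admissible matchings. Once some pairs of the simple graph have been revealed, the remainder has such a law, with $\cN$ the graph of revealed edges.

Two half-edges are \emph{near} if their owners coincide or are adjacent in $\omega\cup\cN$. Let $\Bad(x)$ be the set of $y\in U$ such that $y$ is near $x$ or $\omega y$ is near $\omega x$. Then $|\Bad(x)|\le2J$.

\begin{lemma}\label{l:switch}
If $|U|>2J$ then admissible matchings exist. Let $\omega\sim\cU(U,\cN)$, fix $x\in U$, and put $u=|U|-1$ and $\pi(y)=\P(\omega x=y)$ for $y\ne x$. Then
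\begin{equation}\label{e:edge}
u^{-1}\P(y\notin\Bad(x))\le\pi(y)\le(|U|-2J)^{-1}
\end{equation}
and, for every function $\vartheta\ge0$,
\begin{equation}\label{e:tv}
\sum_y\vartheta(y)\,|\pi(y)-u^{-1}|\le u^{-1}\E\sum_{y\in\Bad(x)}\left[\vartheta(y)+\vartheta(\omega x)\right].
\end{equation}
\end{lemma}

\begin{proof}
Given any matching and $y\notin\Bad(x)$, replace $\{x,\omega x\},\{y,\omega y\}$ by $\{x,y\},\{\omega x,\omega y\}$. Each new edge joins distinct individuals who were not adjacent in $\omega\cup\cN$, and the new edges are parallel only if both old edges were loops. If the old edge at $x$ was a loop, repeated or in $\cN$, the number of distinct non-loop edges outside $\cN$ increases. A matching that maximises this number is therefore admissible.

For fixed $y$ and $\omega x$, the replacement is injective and preserves admissibility. Hence
\[
\pi(y)\ge\P(\omega x=y',\ y\notin\Bad(x))\qquad(y,y'\ne x).
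\]
Summing over $y'$, or over $y$, gives the two bounds in \eqref{e:edge}. Also $(\pi(y')-\pi(y))^+\le\P(\omega x=y',\ y\in\Bad(x))$. Since $|\pi(y)-u^{-1}|\le u^{-1}\sum_{y'}|\pi(y)-\pi(y')|$, this gives \eqref{e:tv}.
\end{proof}

\begin{lemma}\label{l:var}
In the MR simple graph, let $\Psi(\omega)$ depend only on the partners of $m\le N/8$ specified half-edges, and suppose that $|\Psi(\omega)-\Psi(\omega')|\le|\omega\triangle\omega'|$. Then $\var(\Psi)\le Cm$.
\end{lemma}

\begin{proof}
Here $d_{\max}\le J=o(n)$. Let $d_W$ be the Wasserstein distance for the metric $|\omega\triangle\omega'|$ on partial matchings. For $0\le r\le3\log_2N$, say that $(U,\cN)$ has level $r$ if $|U|\ge N/2-2r$ and the degrees of $\cN$ are at most $d_{\max}+r$. Let $K_r-1$ be the maximum of $d_W(\cU(U,\cN),\cU(U',\cN))$ over pairs of level $r$ with $|U\triangle U'|=2$. Then $K_r\le K_{r+1}\le N+1$.

Let $(U,\cN)$ have level $r$. Given that a possible edge $e$ is absent, the law is $\cU(U,\cN+e)$. Given that $e$ is formed by $x$ and $y$, the remainder has law $\cU(U-x-y,\cN+e)$. Therefore
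\begin{equation}\label{e:forbid}
d_W(\cU(U,\cN),\cU(U,\cN+e))\le\P(e\mbox{ is present})\,K_{r+1}.
\end{equation}
Now reveal the partner $y$ of $x$ and delete this pair, at cost $1$. Remove the resulting edge from the forbidden graph using \eqref{e:forbid}. By \eqref{e:edge} and uniform integrability, this costs on average at most
\[
K_{r+2}\sum_y\frac Cn\min\left(1,\frac{Cd_{\max}d(y)}n\right)=o(1)K_{r+2}.
\]
By \eqref{e:edge}, the law of $y$ is within $o(1)$ of uniform in total variation. Hence, uniformly,
\[
d_W\Big(\cU(U,\cN),\ \frac1{|U|-1}\sum_{y\in U-x}\cU(U-x-y,\cN)\Big)\le1+o(1)K_{r+2}.
\]
If $U-x=U'-x'$, the mixtures obtained from $U$ and $U'$ coincide. If $U=U'+x+x'$, each $U-x-y$ either equals $U'$ or is related to it as in the preceding sentence. Thus $K_r\le4+o(1)K_{r+2}\le4+K_{r+2}/2$. Iterating $\lceil\log_2N\rceil$ times gives $K_1\le10$.

Reveal the partners of the specified half-edges in turn. By \eqref{e:forbid}, any two outcomes of a step leave laws within distance $3K_1$ of each other. The Doob martingale of $\Psi$ therefore has at most $m$ increments, all bounded.
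\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Alternative construction of the final size}\label{sec:constr}
Given $Q_i=\re^{-\lambda I_i}$, declare each half-edge of $i$ \emph{open} with probability $1-Q_i$, and \emph{closed} otherwise, independently of the other half-edges and of $\omega$. The individuals ultimately infected are those reachable from $\cI$ by a path that leaves each vertex through an open half-edge. Let $k_i$ be the number of open half-edges of $i$.

The \emph{types} $(\chi_i,d_i,k_i)$ are independent. Let $n_{\chi dk}$ be their frequencies and let $\pi_{\chi dk}=\lim\E[n_{\chi dk}]/n$. Call the population \emph{regular} if
\[
\sum_{\chi,d,k}(1+d)\left|n^{-1}n_{\chi dk}-\pi_{\chi dk}\right|\le\eta,
\]
where $\eta>0$ is a small constant, chosen after all others. In each theorem this fails with probability $O(n^{-1})$. To see this, fix a large $d_0$ and apply Chebyshev's inequality to the frequencies with $d\le d_0$ and to $\sum_i(1+d_i)1_{\{d_i>d_0\}}$.

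In a regular population $d_{\max}\le2\eta n$, and any $m$ individuals have total degree at most $d_0m+n(\eta+\sum_{d>d_0}dp_d)$ for every $d_0$. Hence $J\le\delta n$, where the constant $\delta>0$ can be made as small as we wish by reducing $\eta$. \emph{Until the end of Section~\ref{sec:smoothing} the types are fixed and regular, and all estimates are uniform over such populations.}

Define
\[
F(s)=\sum_i\chi_is^{d_i}\qquad\mbox{and}\qquad a(s)=\sum_i\left[d_is^2-(d_i-k_i)s-\chi_ik_is^{d_i}\right].
\]
On the unit disc, $F/n$ and $a/n$ are within $C\eta$ of $f$ and $a_\infty(s)=s[\mu(s-q)-pf'(s)]$. By Appendix~\ref{app:z}, $a_\infty$ has a unique zero $z\in(0,1)$, is positive on $(z,1)$, and has positive derivative on some interval $[z_-,z_+]$ with $0<z_-<z<z_+<1$. Thus $a'\ge cn$ on $[z_-,z_+]$, and $a$ has a unique zero $\zeta$ there, close to $z$. Since $a(s)/s$ is concave and $a(1)\ge0$, we have $a\ge0$ on $[\zeta,1]$.

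A half-edge is \emph{active} if it is open, unpaired and owned by an infected individual. After $t$ steps, choose an active half-edge $x_t$ by any rule depending on the past $\cF_t$. Reveal its partner, whose owner becomes infected if it is not so already. Let $A_t$ and $S_t$ be the numbers of active half-edges and susceptibles. The process stops at $\tau=\min\{t:A_t=0\}$, and $T=S_0-S_\tau\le\tau$. Whatever the rule, $\tau$ is the number of edges containing an open half-edge of an ultimately infected individual. Put
\[
s_t=\sqrt{1-2t/N},\qquad t_0=\lfloor c_0N\rfloor,\qquad t_1=\lfloor N(1-z_-^2)/2\rfloor,\qquad\cM=\{\tau>t_0\},
\]
where $c_0>0$ is a small constant with $1-4c_0>z_+^2$.

For $t<\tau\wedge t_1$, let $\pi_t(y)=\P(\omega x_t=y\mid\cF_t)$. Let $\delta_t$ be the sum of $|\pi_t(y)-(N-2t-1)^{-1}|$ over the unpaired $y\ne x_t$, and let $\delta_t'$ be the same sum with weights $d(y)$. Put
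\[
\Delta=\sum_{t<\tau\wedge t_1}\delta_t,\qquad\Lambda=1+\E\sum_{t<\tau\wedge t_1}\delta'_t,\qquad\nu_r=\frac1n\sum_id_i^r.
\]
For the multigraph, $\Delta=0$ and $\Lambda=1$. For the simple graph,
\begin{equation}\label{e:delta}
\pi_t(y)\le\frac Cn,\qquad\delta_t\le\frac Cn\min\{J,(t+\nu_2)d_{\max}\},\qquad\Lambda\le C\nu_2\nu_3.
\end{equation}
The first bound is \eqref{e:edge}. For the others, let $\Gamma_i$ be the total degree of the closed neighbourhood $N[i]$ of $i$. If $x$ and $\omega x$ belong to $i$ and $j$, then $|\Bad(x)|\le\Gamma_i+\Gamma_j$. By \eqref{e:edge}, $\E[\Gamma_i\mid\cF_{t+1}]\le C(t+\nu_2)d_{\max}$, so \eqref{e:tv} gives the second bound. Further,
\[
\sum_{y\in\Bad(x)}[d(y)+d(\omega x)]\le\sum_{l\in N[i]}d_l^2+\sum_{l\in N[j]}\Gamma_l+d_j(\Gamma_i+\Gamma_j).
\]
The sum of this over all $x$ is at most $2\sum_id_i^2\Gamma_i+2\sum_i\Gamma_i^2\le6\sum_id_i^2\Gamma_i$, because $\Gamma_i^2\le2d_i\sum_{l\in N[i]}d_l^2$. The $x_t$ are distinct and $\E[\Gamma_i]\le C\nu_2d_i$, so \eqref{e:tv} gives the third bound.

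\subsection{Early stages of the epidemic}
Let $k(y)$ be the number of open half-edges, other than $y$, belonging to the owner of $y$. Put $\phi(\alpha)=N^{-1}\sum_y\alpha^{k(y)}$ and $d^\circ=\max_id_i/(1+k_i)$.

\begin{lemma}\label{l:early}
Fix a sufficiently small $\theta>0$.
\begin{enumerate}
\item[(a)] In case (i), $\tau>t_0$. In case (ii), for $t\le t_0$,
\[
\P(\tau=t)\le\E[\re^{-\theta A_t};\tau\ge t]\le\re^{-\theta A_0-ct}.
\]
\item[(b)] $\P(\tau\ge t_0\mbox{ and $i$ is susceptible at time }t_0)\le\re^{-cd_i}$.
\item[(c)] In case (ii), for $0\le\alpha\le\re^{-2\theta}$,
\[
|\P(\cM^c)-\alpha^{A_0}|\le C|\phi(\alpha)-\alpha|+\frac Cn\left[N_\cI\re^{-\theta A_0}+d^\circ+\min(J,\nu_2d_{\max})\right].
\]
The minimum may be omitted for the multigraph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In case (i), $A_t\ge A_0-2t\ge cn-2t$. In case (ii), if the partner $y$ belongs to $i$, then
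\[
A_{t+1}-A_t\ge-1-1_{\{y\ {\rm open}\}}+k_i1_{\{i\ {\rm susceptible},\ d_i\le d_0\}}.
\]
The right side is bounded. For $t\le t_0$ its conditional mean is within $C(d_0)(c_0+\eta+\delta)$ of $-1-p+p\mu^{-1}\sum_{d\le d_0}d^2p_d$, which tends to $R_0-1>0$ as $d_0\to\infty$. So, for suitable constants, $\E[\re^{-\theta(A_{t+1}-A_t)}\mid\cF_t]\le\re^{-c}$ on $\{\tau>t\}$.

(b) Choose $d_0$ so that individuals of larger degree own fewer than $t_0/2$ half-edges. Then $d(x_t)\le d_0$ in at least half of the first $t_0$ steps. It suffices to show that, in such a step, $\pi_t(y)\ge1/(2N)$ for every half-edge $y$ of a susceptible. This is clear for the multigraph. In the simple graph, $y$ is near $x_t$ with conditional probability at most $Cd_0d_{\max}/n$. Reveal $\omega x_t$ and then all edges of its owner. This pairs $y$ with probability at most $Cd_{\max}/n$. If it does not, $\omega y$ is near $\omega x_t$ with probability at most $CJ/n$. Thus $\P(y\in\Bad(x_t)\mid\cF_t)\le1/2$, and \eqref{e:edge} applies.

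(c) At time $t$ the infected individuals have at most $A_t+2t$ open half-edges. Their total degree is therefore at most $N_t'=N_\cI+d^\circ(A_t+3t)$. So $\pi_t$ is within $\delta_t+CN'_t/n$, in total variation, of the uniform law on all $N$ half-edges. If $y$ belongs to a susceptible then $A_{t+1}=A_t-1+k(y)$, and always $A_{t+1}\ge A_t-2$. Hence, on $\{\tau>t\}$,
\[
\left|\E[\alpha^{A_{t+1}}\mid\cF_t]-\alpha^{A_t}\right|\le C\re^{-2\theta A_t}\left(|\phi(\alpha)-\alpha|+\delta_t+N_t'/n\right).
\]
Take expectations and sum over $t<t_0$, using (a) and \eqref{e:delta}. By (a), $\E[\alpha^{A_{\tau\wedge t_0}}]$ is within $\re^{-ct_0}$ of $\P(\cM^c)$.
\end{proof}

\subsection{Normal approximation for smooth functions}
If $p<1$, fix $\lfloor c_1n\rfloor$ disjoint pairs of individuals, called \emph{couples}, all of whose half-edges are closed. In case (i), each consists of a susceptible and an initial infective, of two fixed positive degrees. In case (ii), each consists of two susceptibles of the same fixed degree, at least $2$. Regularity allows this if $c_1$ is small, and we may assume that the couples own at most $N/8$ half-edges. If $p=1$ there are no couples.

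Let $\cB$ consist of the following nonempty sets of half-edges: the set owned by each initial susceptible, each closed singleton, and each subset of the half-edges of a couple. Every half-edge lies in boundedly many members of $\cB$, the union of two intersecting members is a member, and $|B|\le Cd(y)$ for $y\in B\in\cB$.

Let $X_t(B)$ indicate that no element of $B$ is paired at time $t$. If $X_t(B)=1$, then no element of $B$ is active. A \emph{statistic} is a process $W_t=\sum_{B\in\cB}w_BX_t(B)$ with deterministic weights. We write
\[
W_t(u)=\sum_Bw_BX_t(B)(u/s_t)^{|B|},
\]
so that $W_t(s_t)=W_t$. Also, let $W[s]=\sum_Bw_B\xi_B$, where $\xi_B=\prod_{y\in B}\xi_y$ and the $\xi_y$ are independent Bernoulli variables with mean $s$.

We allow an additive constant in a statistic, to account for individuals of degree zero. Then $S_t$ is a statistic with $S_0(u)=F(u)$. So is $L_t=N-2t-A_t$, which gives weight $1$ to each closed singleton and weight $k_i$ to the set of each initial susceptible $i$. Note that $L_0(u)=Nu^2-a(u)$.

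\begin{lemma}\label{l:conc}
Let $t\le t_1$ and $b_*\le\ell$. Suppose that $|w_B|\le C|B|^5$, and that $w_B=0$ for $|B|>b_*$. Then
\begin{equation}\label{e:conc}
\sum_b\max_{j\le t\wedge\tau}\Big|\sum_{|B|=b}w_B\left[(s_t/s_j)^bX_j(B)-s_t^b\right]\Big|\le M+Cb_*^7(1+\Delta),
\end{equation}
where $M\le n^{0.6}$ w.o.p. If $t\ge2t_0$, or if $|w_B|\le C\re^{-c|B|}$, then also $\E[M^2]\le Cn$.
\end{lemma}

\begin{proof}
Fix $b$, scale the weights so that $|w_B|\le1$, and consider the process $(s_t/s_j)^b\sum_{|B|=b}w_BX_j(B)$. A uniform partner lies in a given surviving $B$ with probability $b/(N-2j-1)$, and
\begin{equation}\label{e:ratio}
(s_j/s_{j+1})^b=1+\frac b{N-2j-1}+O(b^2/n^2).
\end{equation}
There are $O(n/b)$ sets of size $b$. So the drift in step $j$ is $O(b/n+\delta_j)$, and the total drift is $O(b+\Delta)$.

The martingale part has bounded increments. Its maximum is therefore at most $n^{0.55}$ w.o.p., by Azuma's inequality, and has second moment $O(n)$. The conditional variance of step $j$ is at most $Cn^{-1}b(s_t/s_{j+1})^{2b}\sum_{|B|=b}X_j(B)$. If $t\ge2t_0$, its expectation on $\{j<\tau\}$ is $O(\re^{-cb})$. Indeed, $s_t/s_{j+1}\le1-c$ for $j<t_0$, and Lemma~\ref{l:early}(b) applies for $j\ge t_0$. Doob's inequality then bounds the second moment by $Cn\re^{-cb}$. Undo the scaling and sum over $b$.
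\end{proof}

Since $\Delta\le C\delta n$, any statistic with bounded weights on sets of bounded size satisfies
\begin{equation}\label{e:crude}
\max_{t\le\tau\wedge t_1}|W_t-W_0(s_t)|\le C\delta n\qquad\mbox{w.o.p.}
\end{equation}
Apply this to $L$ with the sets above a large fixed size omitted, which only decreases $L$. As $a(s_{t_1})\le-cn$ and $A_t\ge0$, we get $\tau<t_1$ w.o.p. Apply it also to the number of susceptibles of a suitable fixed degree. This gives $T\ge cn$ w.o.p.\ on $\cM$. Together with Lemma~\ref{l:early}(a) and $T\le\tau$, it follows that
\begin{equation}\label{e:major}
G,\quad\cM\quad\mbox{and}\quad\{\tau>\ell\}\quad\mbox{differ by events of negligible probability.}
\end{equation}

\begin{prop}\label{p:smooth}
Let $W$ be a statistic with $|w_B|\le C|B|$. Put $\beta=W_0'(\zeta)/a'(\zeta)$ and
\[
V_W=\var\left(W[\zeta]+\beta L[\zeta]\right)-2N\beta^2\zeta^2(1-\zeta^2).
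\]
Then $V_W\ge c\beta^2n$ and $\E[|W_\tau-W_0(\zeta)|;\cM]\le C\Lambda\sqrt n$. For smooth $g$, $j\le t_0$ and $E\in\cF_j$,
\[
\left|\E[g(W_\tau);E\cap\cM]-\P(E\cap\cM)\,\E\, g\big(W_0(\zeta)+\sqrt{V_W}Z\big)\right|\le\frac{C(\Lambda+j)}{\sqrt n}.
\]
\end{prop}

\begin{proof}
\emph{The variance.} Let $\hat w_B=O(|B|)$ be the weights of $W+\beta L$. With the $\xi_y$ having mean $s$, put
\[
\psi(y)=\sum_{B\ni y}\hat w_B\xi_B(\zeta/s)^{|B|},\qquad e_r(s)=\frac1{Ns^2}\sum_y\E[\psi(y)^r],\qquad v(s)=e_2(s)-e_1(s)^2.
\]
The choice of $\beta$ gives $e_1(s)=2\beta\zeta^2/s^2$. Also
\[
Ns^2e_2(s)=\sum_{B,B'}\hat w_B\hat w_{B'}|B\cap B'|\,\zeta^{|B|+|B'|}s^{-|B\cap B'|}.
\]
Hence $v$ and $v'$ are bounded on $[\zeta,1]$, and $\int_\zeta^1Nsv(s)\,{\rm d}s=V_W$. The expected number of $y$ with $\psi(y)\ne0$ is at most $L_0(s)$. By Cauchy--Schwarz, $e_1^2\le e_2(1-a(s)/(Ns^2))$. Thus $v(s)\ge e_1(s)^2a(s)/N\ge0$ on $[\zeta,1]$, and $V_W\ge c\beta^2n$.

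\emph{The stopping time.} Let $t_*=\lfloor N(1-\zeta^2)/2\rfloor$, $t_2=t_*+\lfloor n^{2/3}\rfloor$ and $\hat\tau=\tau\wedge t_2$. From now on, omit the sets with $|B|>\ell$ from $W$ and $L$. By Lemma~\ref{l:early}(b), w.o.p.\ this leaves $W_t$ and $L_t$ unchanged for $t_0\le t\le\tau$. It changes $e_1$, $e_2$, and the functions $W_0$, $L_0$ and their derivatives on $[0,s_{t_0}]$, by negligible amounts, which we suppress.

Let $\cG$ be the intersection of $\{\Delta\le\sqrt n\}$ with the $O(n)$ w.o.p.\ events used in this proof. Then $\P(\cG^c)\le C\Lambda/\sqrt n$. On $\cG\cap\cM$, Lemma~\ref{l:conc} gives $|A_t-a(s_t)|\le Cn^{0.6}$ for $t_0\le t\le\hat\tau$. Hence $\tau<t_2$ and $|\tau-t_*|\le Cn^{0.6}$ there.

Apply Lemma~\ref{l:conc} with $t=t_2$ to the weights of $W$ and of $L$, each multiplied by $|B|$. Let $\cE$ be one plus the sum of the two left sides of \eqref{e:conc}. Then $\E[\cE^2;\cG]\le C\Lambda n$. If $|u-\zeta|\le Cn^{-1/3}$ and $b\le\ell$, then $(u/s_{t_2})^b\le2$. So, for such $u$ and $t\le\hat\tau$, the differences $W_t(u)-W_0(u)$ and $L_t(u)-L_0(u)$ and their first derivatives are $O(\cE)$.

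Put $H_t(u)=W_t(u)+\beta(L_t(u)-Nu^2)$. On $\cG\cap\cM$ we have $L_\tau=Ns_\tau^2$, so $a(s_\tau)=O(\cE)$ and $W_\tau=H_\tau(s_\tau)$. Since $H_0'(\zeta)=0$, we have $H_\tau'(u)=O(\cE+n|u-\zeta|)$. Therefore, on $\cG\cap\cM$,
\begin{equation}\label{e:stop}
|\tau-t_*|+|W_\tau-W_0(\zeta)|\le C\cE\qquad\mbox{and}\qquad|W_\tau-H_\tau(\zeta)|\le C\cE^2/n.
\end{equation}
As $|W_\tau-W_0(\zeta)|\le Cn$ always, the second assertion follows.

\emph{The replacement argument.} For $t<\hat\tau$, let $\langle\cdot\rangle$ denote the average over unpaired $y\ne x_t$, and put
\[
\psi_t(y)=\sum_{B\ni y}\hat w_BX_t(B)(\zeta/s_t)^{|B|},\qquad\Sigma_t=\frac1n\sum_{|B|\le\ell}|B|^4X_t(B)(\zeta/s_t)^{|B|}.
\]
Here $(\zeta/s_t)^{|B|}\le2$, and $\zeta/s_t\le1-c$ for $t\le2t_0$. With Lemma~\ref{l:early}(b), this gives $\E[\Sigma_t;t<\hat\tau]\le C$. By \eqref{e:ratio}, if the partner is $y$ then
\[
H_{t+1}(\zeta)-H_t(\zeta)=\langle\psi_t\rangle-\psi_t(y)+r_t(y),\qquad\langle|r_t|\rangle\le C\Sigma_t/n,\qquad\langle|\psi_t|^3\rangle\le C\Sigma_t.
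\]
The part of this increment that depends on $y$ is $O(d(y))$.

Since $X_t(B)X_t(B')=X_t(B\cup B')$, both $\sum_y\psi_t(y)$ and $\sum_y\psi_t(y)^2$ are values of statistics. Their weights are $O(|B|^5)$, and decay exponentially if $t<2t_0$. Lemma~\ref{l:conc} gives $|\langle\psi_t^r\rangle-e_r(s_t)|\le C(M+\ell^7(1+\Delta))/n$ for $r=1,2$, with $\E[M^2]\le Cn$. Put $\hat v_t=\langle\psi_t^2\rangle-\langle\psi_t\rangle^2$. Using $\Delta\le Cn$, we obtain
\[
\E[|\hat v_t-v(s_t)|;t<\hat\tau]\le C\Lambda/\sqrt n.
\]

Let $v_t=v(s_t)1_{\{t<t_*\}}$ and $V_t=\sum_{i\ge t}v_i$, so $V_0=V_W+O(1)$. Let $\tilde g(x,v)=\E\, g(x+\sqrt vZ)$ and $U_t=\tilde g(H_t(\zeta),V_t)$. Since $\partial_v\tilde g=\frac12\partial_x^2\tilde g$, Taylor's theorem gives
\[
\left|\E[U_{t+1}-U_t\mid\cF_t]\right|\le C\left(\frac{\delta_t'}{\sqrt n}+\frac{|\hat v_t-v_t|}n+\frac{1+\Sigma_t}{n^{3/2}}\right).
\]
The function $v$ is also bounded on $[s_{t_2},\zeta]$, and $\E[(\hat\tau-t_*)^+]\le C\Lambda\sqrt n$ by \eqref{e:stop}. So the sum of the right side over $t<\hat\tau$ has expectation $O(\Lambda/\sqrt n)$. For $t<t_0$ we have $|U_{t+1}-U_t|\le C/\sqrt n$. Hence
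\[
|\E[U_{\hat\tau}-U_0;E]|\le C(\Lambda+j)/\sqrt n.
\]
The event $\cM^c$ contributes at most $C\E[\tau;\cM^c]/\sqrt n\le C/\sqrt n$, by Lemma~\ref{l:early}(a), and $\cG^c$ contributes $O(\Lambda/\sqrt n)$. On $\cG\cap\cM$, \eqref{e:stop} gives $|U_\tau-g(W_\tau)|\le C(\cE/n+\cE^2/n^{3/2})$. Taking expectations completes the proof.
\end{proof}

From now on, $\beta=F'(\zeta)/a'(\zeta)$ and $V=V_S$. Then $V\ge cn$ and $V=\cV(\zeta,\beta)$, where
\begin{align*}
\cV(s,b)=\sum_i\Big\{&\chi_i(1+bk_i)s^{d_i}\left[(1+bk_i)(1-s^{d_i})+2b(d_i-k_i)(1-s)\right]\\
&+b^2(d_i-k_i)s(1-s)-2b^2d_is^2(1-s^2)\Big\}.
\end{align*}

\subsection{Local approximation given the types}\label{sec:smoothing}
\begin{prop}\label{p:local}
Suppose that $p<1$ and let $\mathsf p(k)=\P(S_\tau=k,\cM)$. Then $\|\mathsf p\|\le C$ and $\sup_k|\mathsf p(k+1)-\mathsf p(k)|\le C/n$. Moreover,
\[
\|\mathsf p-\P(\cM)\varphi_{F(\zeta),V}\|\le\begin{cases}Cn^{-1/2}&\mbox{for the multigraph,}\\ C\nu_2\nu_3n^{-1/2}&\mbox{for the simple graph.}\end{cases}
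\]
\end{prop}

\begin{proof}
Write the half-edge sets of a couple as $\{x\}\cup B$ and $\{x'\}\cup B'$, with $x\notin B$, $x'\notin B'$ and the first member susceptible. Let $\chi=0$ in case (i) and $\chi=1$ in case (ii). An \emph{exchange} swaps $x$ and $x'$ in $\omega$.

Members of couples do not transmit, so an exchange alters neither $\tau$ nor the fate of anyone outside the couple. A closed half-edge is paired by time $\tau$ exactly when its partner is an open half-edge of an ultimately infected individual. So an exchange swaps $X_\tau(\{x\})$ and $X_\tau(\{x'\})$, and leaves the indicators of the other closed half-edges unchanged. With $X_t(\emptyset)=1$, put
\[
\Theta_t=\left[X_t(\{x\})-X_t(\{x'\})\right]\left[X_t(B)-\chi X_t(B')\right]\in\{-1,0,1\}.
\]
An exchange subtracts $\Theta_\tau$ from $S_\tau$ and reverses the sign of $\Theta_\tau$. Summing over couples, define the statistics
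\[
W=S-\tfrac12\sum\Theta\qquad\mbox{and}\qquad Y=\sum\Theta^2.
\]
Then $W_\tau$ and $Y_\tau$ are invariant under exchanges. In the same way, swapping $\xi_x$ and $\xi_{x'}$ reverses $\Theta[s]$ and fixes $W[s]$ and $L[s]$. Hence
\begin{equation}\label{e:split}
W_0(s)=F(s)\qquad\mbox{and}\qquad V=V_W+Y_0(\zeta)/4.
\end{equation}
By the choice of couples, $Y_0(s)=\E\, Y[s]\ge cn$ on $[z_-,s_{t_0}]$. So $Y_\tau\ge cn$ w.o.p.\ on $\cM$, by \eqref{e:crude}.

In the multigraph, call every couple \emph{good}. In the simple graph, merge each couple into one vertex, and call the couple good if that vertex meets no loop or repeated edge. Exchanges do not alter the merged graph, and exchanges in good couples preserve simplicity. Let $K$ be the number of couples that are not good. By \eqref{e:edge}, two given half-edges of a couple lead to the same merged vertex with probability at most $C\nu_2/n$, and a loop has probability $O(1/n)$. So $\E[K]\le C\nu_2$. If the partners of the couples' half-edges are revealed in turn, each step creates a loop or repeated edge with probability at most $Cd_{\max}/n$, and spoils at most two couples. So $K\le C\delta n$ w.o.p.

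Now make an exchange in each good couple independently with probability $\frac12$. This preserves the law of $\omega$ and the event $\cM$. Given the original matching, the new value of $S_\tau$ is an integer translate of a ${\rm Bin}(Y',\frac12)$ variable. Here $|Y'-Y_\tau|\le K$, and the conditional mean of $S_\tau$ is within $K/2$ of $W_\tau$. Since $Y'\ge cn$ w.o.p.\ on $\cM$, the first two assertions follow from the corresponding properties of the binomial law.

By the de Moivre--Laplace approximation, the ${\rm Bin}(m,\frac12)$ mass function is within $C/\sqrt n$ of $\varphi_{m/2,m/4}$ in $\|\cdot\|$ when $m\ge cn$. Thus \eqref{e:lip} gives
\[
\left\|\mathsf p-\E[\varphi_{W_\tau,Y_0(\zeta)/4};\cM]\right\|\le\frac{C(1+\E[K])}{\sqrt n}+\frac Cn\E[|Y_\tau-Y_0(\zeta)|;\cM].
\]
The last term is $O(\Lambda/\sqrt n)$, by Proposition~\ref{p:smooth} for $Y$. By Proposition~\ref{p:smooth} for $W$, together with \eqref{e:dual} and \eqref{e:split}, the mixture on the left is within $C\Lambda/\sqrt n$ of $\P(\cM)\varphi_{F(\zeta),V}$. Finally, use \eqref{e:delta}.
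\end{proof}

\subsection{Proof of Theorems~\ref{thm:rate} and~\ref{thm:local}}\label{sec:avg}
We now average over the types, using the following linearisation. Let $(F,a)$ and $(\bar F,\bar a)$ be any two pairs of real power series within $C\eta n$ of $(nf,na_\infty)$ on the unit disc. Let $\zeta$ and $\bar z$ be the zeros of $a$ and $\bar a$ in $[z_-,z_+]$, and put $\beta=F'(\zeta)/a'(\zeta)$ and $\bar\beta=\bar F'(\bar z)/\bar a'(\bar z)$. Let $\cR$ be the average of $|F-\bar F|+|a-\bar a|$ over the circle of radius $r_0=(1+z_+)/2$. Then
\begin{equation}\label{e:lin}
|\zeta-\bar z|+|\beta-\bar\beta|\le C\cR/n\qquad\mbox{and}\qquad|F(\zeta)-F(\bar z)+\bar\beta a(\bar z)|\le C\cR^2/n.
\end{equation}
Indeed, by Cauchy's formula, $F-\bar F$, $a-\bar a$ and their first derivatives are $O(\cR)$ on $[z_-,z_+]$. This gives the first bound. It also shows that $F-\bar\beta a$ has derivative $O(\cR)$ between $\bar z$ and $\zeta$, which gives the second.

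Take $\bar F=\E[F]$ and $\bar a=\E[a]$, so that $\bar z=z_n$ and $\bar\beta=\beta_n:=h_n/z_n$. Put
\[
\Phi=F(z_n)-\beta_na(z_n)\qquad\mbox{and}\qquad\bar V=\E[\cV(z_n,\beta_n)].
\]
Then $\bar V\asymp n$ and $\E[\Phi]=nf_n(z_n)$. Appendix~\ref{app:var} shows that
\begin{equation}\label{e:total}
\bar V+\var(\Phi)=n\sigma_n^2.
\end{equation}
For $|s|\le r_0$, each of $F(s)$, $a(s)$ and $\cV(z_n,\beta_n)$ is a sum of independent terms, the $i$th of which is $O(1+d_i)$ and Lipschitz in $k_i$. Their variances are thus $O(n)$, whether $\sum_i\E[d_i^2]=O(n)$ or we are in Theorem~\ref{thm:rate}(b). Write $\E'$ for expectation restricted to regular populations. The partial derivatives of $\cV$ are $O(n)$, so \eqref{e:lin} yields
\begin{equation}\label{e:meanvar}
\E'|F(\zeta)-\Phi|\le C\qquad\mbox{and}\qquad\E'|V-\bar V|\le C\sqrt n.
\end{equation}

Below, $\varepsilon_n$ denotes a quantity that is $O(n^{-1/2})$ in Theorem~\ref{thm:rate} and $o(1)$ in Theorem~\ref{thm:local}. For the simple graph,
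\begin{equation}\label{e:nu}
\E[\min(1,\nu_2\nu_3/\sqrt n)]=\varepsilon_n.
\end{equation}
In Theorem~\ref{thm:local} this holds because $\nu_3\le\nu_2d_{\max}=o_p(\sqrt n)$. In Theorem~\ref{thm:rate}(a), $\E[\nu_3]\le C$, and $\P(\nu_2>C)\le Cn^{-1/2}$ by the von Bahr--Esseen inequality with exponent $3/2$.

Next consider the probability of a major outbreak in case (ii). The function $\E[N\phi(\alpha)]/\E[N]$ converges to a probability generating function with mean $R_0>1$. If $\theta$ is small, it therefore has a fixed point $\alpha=\alpha_n\in[0,\re^{-2\theta}]$. Then $N(\phi(\alpha)-\alpha)$ is a sum of independent terms with total mean zero. Its variance is at most $\sum_i\E[d_i^2]$. In Theorem~\ref{thm:rate}(b) it is instead at most $\sum_i\E[d_i^2\alpha^{2(k_i-1)^+}]=O(n)$. So $\E'|\phi(\alpha)-\alpha|\le C/\sqrt n$.

In the MR model, $\E[\re^{-\theta A_0}]$ decays exponentially in the number of initial infectives of positive degree. In the NSW model it decays exponentially in $|\cI|$. The assumptions in (ii) thus give
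\begin{equation}\label{e:seed}
\E[N_\cI\re^{-\theta A_0}]+\E[N_\cI]\,\E[\re^{-\theta A_0}]\le C\qquad\mbox{and}\qquad\E[\alpha^{A_0}]\le1-c.
\end{equation}
In Theorem~\ref{thm:rate}(a), $\E[d^\circ+\nu_2d_{\max}]\le Cn^{1/3}$ by H\"older's inequality. In Theorem~\ref{thm:rate}(b), $\E[d^\circ]\le C\log n$ by Chernoff's bound. In Theorem~\ref{thm:local}, $d^\circ\le J=o_p(n)$. Lemma~\ref{l:early}(c) now gives
\begin{equation}\label{e:pmaj}
\E'\left|\P(\cM\mid\mbox{types})-(1-\alpha^{A_0})\right|=\varepsilon_n.
\end{equation}
In case (i) this holds with $\alpha^{A_0}$ read as $0$.

Irregular populations contribute $O(n^{-1/2})$ in $\|\cdot\|$. Combining Proposition~\ref{p:local} with \eqref{e:lip}, \eqref{e:major}, \eqref{e:meanvar}, \eqref{e:nu} and \eqref{e:pmaj}, we get
\[
\left\|\P(S_\tau=\cdot\,,G)-\E[(1-\alpha^{A_0})\varphi_{\Phi,\bar V}]\right\|=\varepsilon_n.
\]
In $\E[\alpha^{A_0}\varphi_{\Phi,\bar V}]$, recompute $\Phi$ from independent copies of the types of the initial infectives. This changes $\Phi$ by at most a constant times the sum of their old and new degrees. By \eqref{e:lip} and \eqref{e:seed}, the expectation therefore factorises up to an error $O(n^{-1/2})$. Also $\P(G)=1-\E[\alpha^{A_0}]+\varepsilon_n\ge c$. Hence
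\[
\left\|\P(S_\tau=\cdot\mid G)-\E[\varphi_{\Phi,\bar V}]\right\|=\varepsilon_n.
\]

Finally, $\Phi$ is a sum of independent terms of size $O(1+d_i)$. In Theorem~\ref{thm:rate}(b) it is a constant plus a sum of $N$ independent bounded terms, one for each half-edge. Lindeberg's method gives $|\E\, g(\Phi)-\E\, g(\E[\Phi]+\sqrt{\var(\Phi)}Z)|\le\varepsilon_n$, uniformly over smooth $g$. This uses third moments in Theorem~\ref{thm:rate} and Lindeberg's condition in Theorem~\ref{thm:local}. Both theorems follow from \eqref{e:dual}, \eqref{e:total} and $T=nf_n(1)-S_\tau$.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}
We condition on $\bQ=(Q_1,\dots,Q_n)$, prove a local theorem on the scale $\sqrt n$, and then study how its centre depends on $\bQ$. Put
\[
\beta_\infty=f'(z)/a_\infty'(z),\qquad\kappa_i=\beta_\infty(z-\chi_iz^{d_i}),\qquad|d|^2=\sum_id_i^2,\qquad\hat V=\bar V+(pq-\gamma)\sum_i\kappa_i^2d_i.
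\]
We have $\var(k_i)=(pq-\gamma)d_i+\gamma d_i^2$, where $pq-\gamma=\E[Q(1-Q)]$. Also $\kappa_i\ge c$ when $d_i\ge2$. So $\hat V\asymp n$ and, by \eqref{e:total},
\begin{equation}\label{e:order}
n\sigma_n^2\sim\hat V+\gamma\sum_i\kappa_i^2d_i^2\asymp n+\gamma|d|^2.
\end{equation}

It suffices to argue along subsequences, so assume that $N_\cI$ is bounded or tends to infinity. Call a sequence of values of $\bQ$ \emph{typical} if the empirical law of $(\chi_i,d_i,Q_i)$ converges to the product of the limit law of $(\chi_i,d_i)$ and the law of $Q$. If $N_\cI\to\infty$, require also that $\sum_{i\in\cI}d_i(1-Q_i)\to\infty$. After passing to a further subsequence, $\bQ$ is almost surely typical. Given a typical $\bQ$, the population is regular with probability $1-O(n^{-1})$, for every fixed $\eta$.

\subsubsection{Removal of the hubs}
In the simple graph, call $i$ a \emph{hub} if $d_i>\ell$. In the multigraph, nobody is a hub. The hubs have total degree $N_H=o(n)$. Reveal and delete all edges meeting hubs. Declare to be initially infective the hubs, and every individual paired with an open half-edge of a hub. Stars refer to this reduced population.

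Given the deleted edges, the remaining matching is uniform of the same kind as before. Only $o(n)$ individuals have changed type, and their total degree is $o(n)$. So the reduced population is regular with probability tending to one. Moreover $\Lambda^*\le C\ell^3$, by \eqref{e:delta}.

By Lemma~\ref{l:early}(b), w.o.p.\ on $\cM$ all hubs are infected, and then $S_\tau=S^*_{\tau^*}$. Since $\tau^*\ge\tau-N_H$, \eqref{e:major} shows that $\cM$ and $\{\tau>\ell\}\cap\cM^*$ differ with probability $o(1)$.

In the reduced exploration, give priority to active half-edges whose owners are known, from all the edges revealed so far, to be infected in the original epidemic. If any such half-edge remains after $\ell$ steps then $\tau>\ell$, and otherwise $\tau$ is known. Thus $\{\tau>\ell\}\in\cF_\ell^*$. Apply Proposition~\ref{p:smooth} with $j=\ell$, noting that $V^*=\bar V+o_p(n)$. For typical $\bQ$ and uniformly over smooth $g$, this gives
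\begin{equation}\label{e:reduced}
\E[g(S_\tau);\cM\mid\bQ]=\E\big[g\big(F^*(\zeta^*)+\sqrt{\bar V}Z\big);\cM\mid\bQ\big]+o(1).
\end{equation}

For $|s|\le r_0$ and bounded $b$, let $\Psi=F(s)-ba(s)$ and $\Psi^*=F^*(s)-ba^*(s)$. The term of an individual in either sum is a Lipschitz function of its type. So opening one half-edge changes $\Psi$ and $\Psi^*$ by $O(1)$, and $\var(\Psi\mid\bQ)=O(n)$.

Given $\omega$, the difference $\Psi^*-\Psi$ depends only on the states of the $o(n)$ half-edges of the hubs and their neighbours. The Efron--Stein inequality gives $\var(\Psi^*-\Psi\mid\bQ,\omega)=o(n)$. Also $\E[\Psi^*-\Psi\mid\bQ,\omega]$ is a Lipschitz function of the partners of the hubs' half-edges. Lemma~\ref{l:var} bounds its variance by $CN_H$. Hence, uniformly,
\begin{equation}\label{e:hubvar}
\var(\Psi^*-\Psi\mid\bQ)=o(n).
\end{equation}

Let $F_{\bQ}=\E[F^*\mid\bQ]$ and $a_{\bQ}=\E[a^*\mid\bQ]$. Let $z_{\bQ}$ be the zero of $a_{\bQ}$ in $[z_-,z_+]$, and put $\beta_{\bQ}=F_{\bQ}'(z_{\bQ})/a_{\bQ}'(z_{\bQ})$ and
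\[
\Upsilon(\bQ)=F_{\bQ}(z_{\bQ}).
\]
For typical $\bQ$ these are eventually well defined, and $(z_{\bQ},\beta_{\bQ})\to(z,\beta_\infty)$. Set $\Upsilon=0$ where it is undefined. By \eqref{e:lin} and \eqref{e:hubvar}, given a typical $\bQ$,
\[
F^*(\zeta^*)=\Upsilon(\bQ)-\sum_i\kappa_i\left[k_i-d_i(1-Q_i)\right]+o_p(\sqrt n).
\]
The sum consists of $N$ independent bounded terms, with total variance $\hat V-\bar V+o(n)$.

By Lemma~\ref{l:early}(a) and (c), $\P(\cM\mid\mbox{types})=\varpi+o_p(1)$. Here $\varpi=1$ if $N_\cI\to\infty$. Otherwise $\varpi=1-\alpha^{A_0}$, where $\alpha$ is the smallest fixed point of the limit of $\phi$. In either case $\varpi$ depends on boundedly many half-edges and $\E[\varpi]\ge c$. So \eqref{e:reduced} and the central limit theorem give
\begin{equation}\label{e:cond}
\E[g(S_\tau);\cM\mid\bQ]=\E[\varpi\mid\bQ]\;\E\big[g\big(\Upsilon(\bQ)+\sqrt{\hat V}Z\big)\mid\bQ\big]+o(1).
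\end{equation}
If $p=1$ then $\bQ$ is constant, and \eqref{e:cond} proves the theorem with $m_n=nf_n(1)-\Upsilon$.

Suppose from now on that $p<1$. By the first two assertions of Proposition~\ref{p:local}, the functions
\[
x\mapsto\sqrt n\,\P(S_\tau=\lfloor\Upsilon+x\sqrt n\rfloor,\cM\mid\bQ)
\]
are bounded and asymptotically equicontinuous. The weak approximation \eqref{e:cond} therefore holds uniformly for these functions and, by Scheff\'e's lemma, in $L^1$. That is,
\begin{equation}\label{e:condloc}
\left\|\P(S_\tau=\cdot\,,\cM\mid\bQ)-\E[\varpi\mid\bQ]\,\varphi_{\Upsilon(\bQ),\hat V}\right\|\to0.
\end{equation}

\subsubsection{Dependence on the infectious periods}
The function $\E[\Psi^*\mid\bQ]$ is affine in each $Q_i$, because nobody is joined twice to the same hub. Its derivative in $Q_i$ is the sum, over the half-edges $y$ of $i$, of the expected decrease in $\Psi^*$ when $y$ changes from closed to open. It is thus $O(d_i)$. We claim that, if $\bQ$ is typical and $(s,b)\to(z,\beta_\infty)$, then
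\begin{equation}\label{e:deriv}
\frac{\partial}{\partial Q_i}\E[\Psi^*\mid\bQ]=d_i(\kappa_i+o(1))\qquad\mbox{uniformly in }i.
\end{equation}
Suppose first that $i$ is not a hub and has $j_i$ hub neighbours. The total decrease is $d_ib(s-\chi_is^{d_i})+O(j_i)$. By \eqref{e:edge}, $\E[j_i]\le Cd_iN_H/n=o(d_i)$, as required.

If $i$ is a hub, then $\kappa_i=\beta_\infty z+o(1)$. By \eqref{e:edge} and uniform integrability, $\omega y$ is asymptotically uniform and, with probability $1-o(1)$, its owner $j$ is not a hub and has no other hub neighbour. The decrease is then $\chi_js^{d_j-1}(1+bk_j^*)$. Its expectation tends to $\mu^{-1}[f'(z)+\beta_\infty pzf''(z)]$. This equals $\beta_\infty z$, since $a_\infty'(z)=z(\mu-pf''(z))$. So \eqref{e:deriv} holds.

By implicit differentiation, $\partial\Upsilon/\partial Q_i$ is the left side of \eqref{e:deriv} at $(s,b)=(z_{\bQ},\beta_{\bQ})$. Hence, along every typical sequence,
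\begin{equation}\label{e:grad}
\partial\Upsilon/\partial Q_i=d_i(\kappa_i+o(1))\qquad\mbox{uniformly in }i.
\end{equation}
In particular, if $N_\cI$ is bounded, then resampling the $Q_i$ on which $\varpi$ depends changes $\Upsilon$ by $O_p(1)$. The norm in \eqref{e:condloc} is at most $C+\sqrt n\,\P(\mbox{irregular}\mid\bQ)$, so we may take expectations there. Using \eqref{e:lip} and \eqref{e:major}, we obtain
\begin{equation}\label{e:mix}
\left\|\P(S_\tau=\cdot\mid G)-\E[\varphi_{\Upsilon(\bQ),\hat V}]\right\|\to0.
\end{equation}

Now apply \eqref{e:lin} to $(F_{\bQ},a_{\bQ})$ and $(\bar F,\bar a)=(\E[F^*],\E[a^*])$, and put $\bar m=\bar F(\bar z)$. The Efron--Stein inequality gives $\E[\cR^2]\le C\gamma|d|^2$. With \eqref{e:deriv} and bounded convergence, it also shows that $\E[\Psi^*\mid\bQ]-\sum_i\kappa_id_iQ_i$, evaluated at $(\bar z,\bar\beta)$, has variance at most $o(1)\gamma|d|^2$. Since $|d|=o(n)$,
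\begin{equation}\label{e:ups}
\Upsilon(\bQ)=\bar m+\sum_i\kappa_id_i(Q_i-q)+o_p(\sqrt n\sigma_n).
\end{equation}
Set $m_n=nf_n(1)-\bar m$. Then $m_n=n\rho_n+o(n)$, with equality for the multigraph.

\subsubsection{Completion of the proof}
(a) By \eqref{e:mix} and \eqref{e:ups}, the variable $(m_n-T)/(\sqrt n\sigma_n)$, given $G$, has the same subsequential limits as
\[
\frac1{\sqrt n\sigma_n}\Big(\sqrt{\hat V}Z+\sum_i\kappa_id_i(Q_i-q)\Big).
\]
Under \eqref{e:crit}, this tends to ${\rm N}(0,1)$ by \eqref{e:order} and Lindeberg's theorem. If \eqref{e:crit} fails, some subsequential limit has an independent summand $c(Q-q)$ with $c>0$, contributed by an individual of largest degree. This summand is bounded and non-degenerate, so the limit is non-degenerate and, by Cram\'er's decomposition theorem, not normal. By convergence of types, no other normalisation gives a normal limit.

(b) By \eqref{e:ups}, along subsequences $(\Upsilon-\bar m)/\sqrt n$ has a centred normal limit, possibly degenerate. Apply \eqref{e:dual}, \eqref{e:lip} and \eqref{e:order} to the mixture in \eqref{e:mix}.

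(c) In view of (b), we may assume that $\sigma_n\to\infty$. Then $|d|^2/n\to\infty$ and $|d|/(\sqrt n\sigma_n)$ has a positive limit. The law of $Q$ dominates a multiple of a uniform law. So we can construct $Q_i$ to equal $\psi(Z_i)$ when $\iota_i=1$, and an independent residual variable otherwise. Here the $Z_i$ are independent standard normal variables, the $\iota_i$ are independent Bernoulli variables with a fixed positive mean, and $\psi$ is an increasing affine function of the normal distribution function.

Let $u=(d_i/|d|)_i$. Write $(Z_i)_i=Z^\perp+\xi u$, where $\xi\sim{\rm N}(0,1)$ is independent of $Z^\perp$. As $\max_iu_i\to0$, a bounded change of $\xi$ moves every $Z_i$ by $o(1)$ and preserves typicality. (Bound \eqref{e:grad} uses only the convergence of the empirical law.) By \eqref{e:grad} and Chebyshev's inequality, uniformly for $\xi$ in compact sets,
\[
\frac1{|d|}\frac{\partial\Upsilon}{\partial\xi}=\sum_i\iota_i\psi'(Z_i)u_i^2\kappa_i+o(1)\longrightarrow\beta_\infty z\,\E[\iota_1\psi'(Z_1)]>0\quad\mbox{in probability.}
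\]
Condition on everything except $\xi$ and change variables. This shows that $(\Upsilon-\bar m)/(\sqrt n\sigma_n)$ is within $o(1)$, in total variation, of a variable $X_n+cZ$, with $c>0$ fixed and $X_n$ independent of $Z$. For laws convolved with a fixed normal law, weak convergence implies convergence in total variation. By \eqref{e:ups}, the limit is ${\rm N}(0,1)$. So the mixture in \eqref{e:mix} is within $o(1)$ of $\varphi_{\bar m,n\sigma_n^2+\hat V}$ in $\|\cdot\|_1$. Since $\hat V=o(n\sigma_n^2)$, the result follows.\qed

\section{Concluding comments}\label{sec:conc}
For the multigraph, Proposition~\ref{p:local} gives the rate $n^{-1/2}$ conditionally on the types with no moment condition beyond the first. The third moment in Theorem~\ref{thm:rate}(a) is then needed only to average over the types. For the simple graph it also controls the effect of excluding repeated edges. We have not determined whether Theorem~\ref{thm:rate}(b) extends to simple graphs with a suitable centring. Moreover, for heavy-tailed simple graphs the constant $m_n$ is defined through expectations and is not in closed form.

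We have not treated NSW degrees of infinite variance, or Ball's theorem on the largest percolation cluster. A local theorem for $p=1$ would have to allow for the parity obstruction in Section~\ref{sec:ill}.

\appendix
\section{Detailed derivations}
\subsection{Properties of $z$}\label{app:z}
The function $\mu(s-q)-pf'(s)$ is concave on $[0,1]$ and negative at $0$. In case (i) it is positive at $1$. In case (ii) it vanishes at $1$ and has left derivative $\mu(1-R_0)<0$ there. In both cases it has exactly one zero $z\in(0,1)$, is positive on $(z,1)$, and has positive derivative at $z$. The function $\mu_n(s-q)-pf_n'(s)$ converges to it, is concave, and is nonnegative at $1$. So $z_n$ exists and is unique for large $n$, and $z_n\to z$.

\subsection{The variance identity \eqref{e:total}}\label{app:var}
Omit the subscript $n$, so that $h=\beta z$, and let the $\xi_y$ have mean $z$. With $y$ ranging over the half-edges of $i$, put
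\[
\Xi_i=\chi_i(1+\beta k_i)\prod_y\xi_y+\beta\sum_{y\ {\rm closed}}\xi_y-\beta z^2d_i.
\]
Then $\Phi=\sum_i\E[\Xi_i\mid\mbox{types}]$ and $\cV(z,\beta)=\sum_i\var(\Xi_i\mid\mbox{types})-2Nh^2(1-z^2)$. Hence
\[
\frac{\bar V+\var(\Phi)}n=\frac1n\sum_i\left\{\var(\E[\Xi_i\mid d_i])+\E[\var(\Xi_i\mid d_i)]\right\}-2\mu h^2(1-z^2).
\]
The first term in braces gives the last line of \eqref{e:sigma}. Since $\var(k_i\mid d_i=d)=dpq+d(d-1)\gamma$,
\begin{align*}
\var(\Xi_i\mid d_i=d)={}&\beta^2dqz(1-qz)+\gamma d(d-1)(h^2-\chi_i\beta^2z^d)\\
&+\chi_iz^d\left[(1+\beta pd)^2(1-z^d)-\beta^2dpq+2\beta dq(1-z)(1+\beta pd)\right].
\end{align*}
On averaging, the terms in $\gamma$ give $\gamma h^2[\mu^{(2)}-f''(z)]$, and the terms in $z^{2d}$ give
\[
-f(z^2)-2hpzf'(z^2)-h^2p^2\left[f'(z^2)+z^2f''(z^2)\right].
\]
With $\vartheta=p+2q(1-z)$, the remaining terms add up to
\[
f(z)+(\vartheta+p)hf'(z)+h^2\left\{\vartheta pf''(z)+\frac{(\vartheta-q)pf'(z)+\mu q(1-qz)}z-2\mu(1-z^2)\right\}.
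\]
Substituting $pf'(z)=\mu(z-q)$ and $hpf''(z)=h\mu-f'(z)$ reduces this to
\[
f(z)+h\mu(z-q)+h^2\mu\left[pq+2(z-q)^2\right].
\]
Together these contributions give \eqref{e:sigma}.

\end{document}
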